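# A Short Proof of the Benefit of Group Sparsity in Group Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitra and Zhang showed that de-biasing the scaled group Lasso gives valid chi-squared inference for a large group of coefficients under a sub-Gaussian design. We give a short, self-contained proof of their theorem. An elementary thresholding lemma extends a bound on the sample covariance from coordinate subspaces to all vectors. One application of the lemma controls the bias of the test statistic, and a second controls the error of the initial estimator. The proof needs no cone invertibility factors, shifting inequalities, Karush–Kuhn–Tucker conditions or chaining. It also yields a weaker sample size condition.

## 1. Introduction

Let the data follow the linear model

$$
y=X\beta^*+\varepsilon, \tag{1.1}
$$

with a random $n\times p$ design $X$ and independent noise $\varepsilon\sim N(0,\sigma^2I_n)$. Both $\beta^*$ and $\sigma>0$ are unknown, and $p$ may far exceed $n$. The target is the subvector $\beta^*_G$ for a given nonempty set $G$, whose size may grow with $n$.

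For a single coefficient, Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014) obtained confidence intervals by correcting the bias of the Lasso. A chi-squared approximation for a large group needs more, since the remainder must vanish in Euclidean norm. Mitra and Zhang (2016), cited below as MZ, achieved this by de-biasing a scaled version of the group Lasso of Yuan and Lin (2006). Their main result, Theorem 1 of that paper, assumes the strong group sparsity of Huang and Zhang (2010).

Later work has taken other directions. Van de Geer and Stucky (2016) and Stucky and van de Geer (2018) constructed group pivots and bounded their remainders in the supremum norm. Javanmard and Montanari (2018) and Bellec and Zhang (2022) reduced the sample size needed for one-dimensional targets under Gaussian designs. Voltarelli and Oliveira (2026) treated individual coefficients under heavy tails.

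Most of the work in MZ concerns the initial estimator. They prove an oracle inequality under sign-restricted cone invertibility (their Theorem 5). They transfer it to the scaled estimator through the derivative of a profile loss (Lemma 2 and Theorem 6). They then verify cone invertibility by rearrangement and shifting inequalities (Proposition 2). A separate bound on products of random projections (Lemma 1) controls the bias.

Known tools shorten part of this route. The square-root argument of Belloni, Chernozhukov and Wang (2011), extended to groups by Bunea, Lederer and She (2014), avoids the profile loss, and we use it. It takes a restricted eigenvalue or compatibility condition as given, however. Entrywise comparison of Gram matrices (van de Geer and Bühlmann, 2009) supplies such a condition only up to sparsity of order $\sqrt n$. Beyond that, one can use the chaining inequality of Liaw et al. (2017), or adapt to unequal groups a reduction to sparse vectors (Loh and Wainwright, 2012; Rudelson and Zhou, 2013; Oliveira, 2016).

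Our simplification is to obtain both the restricted eigenvalue bound and the bias bound from one union bound and Lemma 2 below. That lemma is a weighted dual form of the convex hull lemmas of Loh and Wainwright (2012) and Plan and Vershynin (2013). It treats all support sizes at once, so there is no sparsity level to choose and nothing to sort, split into blocks or sample. Its proof resembles the bound on the size of the Lasso model in Zhang and Huang (2008). We also borrow from Sun and Zhang (2013) the idea of bounding the excess of the noise over a threshold.

Section 2 states the theorem and proves it, given an error bound for the initial estimator. Section 3 proves that bound, and Section 4 discusses the scope of the result. The Appendix contains a standard net argument and the proof of a complement on feasible score matrices.

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm. For a set $A$ of variables, $X_A$ consists of the columns in $A$, and $X_{-A}$ of the others. The orthogonal projection onto the range of $X_A$ is $Q_A$, and $\mathbb R^A$ is the space of vectors in $\mathbb R^p$ supported on $A$. A maximum over the empty set is zero. We write $a\lesssim b$ if $a\le K_nb$ outside an event of probability tending to zero, where $K_n=O_P(1)$. When such an inequality involves free vectors or sets, the same $K_n$ and the same event serve for all of them.

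## 2. Group Inference

Subsections 2.1 and 2.2 describe the setting and the estimator, and Subsection 2.3 states the theorem. Subsection 2.4 gives the thresholding argument, from which Subsection 2.5 derives the theorem. Subsection 2.6 treats other score matrices.

### 2.1. Group structure and the initial estimator

The rows $X_{i\cdot}$ of $X$ are iid with mean zero and covariance $\Sigma$, whose eigenvalues lie in $[c_*,c^*]\subset(0,\infty)$. Write $\|b\|_\Sigma^2=b^\top\Sigma b$, $\widehat\Sigma=X^\top X/n$ and $\Delta=\widehat\Sigma-\Sigma$. The sub-Gaussian condition is that, for some $v_0>1$,

$$
E\exp\big[\{(X_{1\cdot}b)^2+1\}/v_0\big]\le2\qquad\text{whenever }\|b\|_\Sigma=1. \tag{2.1}
$$

Let $G_1,\dots,G_M$ partition $\{1,\dots,p\}$, with $d_j=|G_j|$ and $G_J=\bigcup_{j\in J}G_j$. Strong group sparsity means that $\beta^*$ is supported on $G_{S^*}$ for a set $S^*$ with $|S^*|\le g$ and $|G_{S^*}|\le s$. Put

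$$
w_j=\frac{\sqrt{d_j}+\sqrt{2\log M}}{\sqrt n},\qquad
w(J)=\Big(\sum_{j\in J}w_j^2\Big)^{1/2},\qquad
\|v\|_w=\sum_{j=1}^Mw_j\|v_{G_j}\|. \tag{2.2}
$$

Let $\Omega(\beta)=\sum_j\omega_j\|\beta_{G_j}\|$. The scaled group Lasso $(\widetilde\beta,\widehat\sigma)$ minimizes $\|y-X\beta\|^2/(2nt)+t/2+\Omega(\beta)$ over $\beta$ and $t>0$. Minimizing over $t$ first gives

$$
\widetilde\beta\in\arg\min_\beta\big\{\|y-X\beta\|/\sqrt n+\Omega(\beta)\big\},\qquad
\widehat\sigma=\|y-X\widetilde\beta\|/\sqrt n. \tag{2.3}
$$

We allow any solution of (2.3), with any penalty levels satisfying

$$
A_*\|X_{G_j}\|w_j\le\sqrt n\,\omega_j\le A^*\|X_{G_j}\|w_j,\qquad 1<A_*<A^*. \tag{2.4}
$$

The constants $c_*,c^*,v_0,A_*,A^*$ are fixed. Everything else may vary with $n$.

Define $\sigma^*=\|\varepsilon\|/\sqrt n$ and $h=(\widetilde\beta-\beta^*)/\sigma^*$. If some $X_{G_j}$ is zero, then $\widetilde\beta_{G_j}$ is arbitrary and affects neither of the statistics in (2.6) below. In that case we take $h_{G_j}=0$.

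### 2.2. Bias correction

A score matrix is an $n\times|G|$ matrix $Z_G$ that is a function of $X$. Let $P_G$ be the orthogonal projection onto its range. With $\dagger$ denoting the pseudoinverse, the de-biased estimator is

$$
\widehat\beta_G=\widetilde\beta_G+(Z_G^\top X_G)^\dagger Z_G^\top(y-X\widetilde\beta). \tag{2.5}
$$

Set $\widehat\mu_G=X_G\widehat\beta_G$ and $\mu_G^*=X_G\beta_G^*$. The pivot and the test statistic are

$$
W=\frac{P_GX_G(\widehat\beta_G-\beta_G^*)}{\widehat\sigma}
=\frac{P_GQ_G(\widehat\mu_G-\mu_G^*)}{\widehat\sigma},\qquad
T_G=\frac{\|P_G(y-X_{-G}\widetilde\beta_{-G})\|}{\widehat\sigma}. \tag{2.6}
$$

Suppose $Z_G^\top X_G$ is invertible. Then (2.5) says that $y-X_G\widehat\beta_G-X_{-G}\widetilde\beta_{-G}$ is orthogonal to the range of $Z_G$. Let $\bar h$ be $h$ with its coordinates in $G$ set to zero. Substituting (1.1) gives

$$
W=(P_G\varepsilon-\sigma^*P_GX\bar h)/\widehat\sigma,
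\qquad\text{and}\qquad T_G=\|W\|\ \text{ if }\mu_G^*=0. \tag{2.7}
$$

### 2.3. The ideal score and the main theorem

The ideal score is the population regression residual

$$
Z_G^o=X_G-X_{-G}\Sigma_{-G,-G}^{-1}\Sigma_{-G,G}.
$$

It has the form $XB$, where $B$ has rank $|G|$ and the rows of $\Sigma B$ outside $G$ vanish. Its range is therefore $XU$, where $U=\Sigma^{-1}\mathbb R^G$. Define

$$
\begin{gathered}
r^2=\frac{1+s+g\log M}{n},\qquad \gamma^2=\frac{|G|}{n},\qquad
\rho=\max_{k:\,G_k\not\subseteq G}\Big(1+\frac{\gamma}{r+w_k}\Big),\\
R_n=\gamma+\sqrt n\,r^2(\gamma+\rho).
\end{gathered} \tag{2.8}
$$

**Theorem 1.** *In the setting of Subsection 2.1, let $Z_G=Z_G^o$, and suppose that $\max_jd_j/n\to0$ and $R_n\to0$. Then, with probability tending to one, $Z_G^\top X_G$ is invertible and $\operatorname{rank}(P_G)=|G|$. Moreover,*

$$
\|W-P_G\varepsilon/\sigma\|=O_P(R_n), \tag{2.9}
$$

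*where $P_G\varepsilon/\sigma\sim N(0,P_G)$ given $X$, and*

$$
\sup_t\big|P\{\|W\|^2\le t\}-P\{\chi^2_{|G|}\le t\}\big|\to0. \tag{2.10}
$$

*If $\mu_G^*=0$, then (2.10) also holds with $T_G^2$ in place of $\|W\|^2$.*

**Remark 1.** This contains Theorem 1 of MZ. Put

$$
\omega_k'=n^{-1/2}\big(\sqrt{|G\cup G_k|}+\sqrt{\log M}\big),\qquad
\rho'=\max_{k:\,G_k\not\subseteq G}\omega_k'/w_k.
$$

Their sample size condition is

$$
\frac{\max_jd_j+|G|}{n}\to0,\qquad
\frac{s+g\log M}{\sqrt n}(\gamma+\rho')\to0. \tag{2.11}
$$

We have $\omega_k'\le\gamma+w_k\le3\omega_k'$ and $w_k\ge n^{-1/2}$. Hence $\rho\le3\rho'$ and $\rho'/\sqrt n\le n^{-1/2}+\gamma$. Thus (2.11) implies $\sqrt n\,r^2(\gamma+\rho')\to0$, and so $R_n\to0$.

Their three chi-squared approximations are (2.10) for the two forms of $W$ and for $T_G$. (The threshold printed there as $\widehat\sigma t$ should read $\widehat\sigma^2t$.) Their projection $P_G$ agrees with ours whenever $Z_G^\top X_G$ is invertible.

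The proof uses the following bound on the initial estimator, which is established in Section 3.

**Proposition 1.** *If $\max_jd_j/n\to0$ and $r\to0$, then*

$$
\|h\|\lesssim r,\qquad
|\widehat\sigma/\sigma^*-1|+\Omega(h)+\|h\|_w\lesssim r^2. \tag{2.12}
$$

By (2.4), $n^{-1/2}\sum_jw_j\|X_{G_j}h_{G_j}\|\le\Omega(h)$. So for $s\ge1$, (2.12) includes what MZ call the working assumption.

### 2.4. Thresholding for random designs

We start from the usual covariance bound on a fixed subspace (see Vershynin, 2018, Chapter 4). Its proof is included in the Appendix.

**Lemma 1.** *Let $V\subseteq\mathbb R^p$ be a deterministic subspace, and let $x>0$ satisfy $\dim V\le nx^2$. With probability at least $1-2e^{-nx^2}$,*

$$
|u^\top\Delta v|\le10v_0(x+x^2)\|u\|_\Sigma\|v\|_\Sigma\qquad\text{for all }u,v\in V.
$$

The next lemma passes from coordinate subspaces to arbitrary vectors.

**Lemma 2.** *Let $z\in\mathbb R^p$ and $a,b\ge0$. If $\|z_{G_J}\|\le a+b\,w(J)$ for every set $J$ of groups, then*

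$$
|z^\top v|\le2a\|v\|+2b\|v\|_w\qquad\text{for all }v\in\mathbb R^p.
$$

*Proof.* Take $J=\{j:\|z_{G_j}\|>2bw_j\}$. Then $b\,w(J)\le\|z_{G_J}\|/2$, so the hypothesis gives $\|z_{G_J}\|\le2a$. The groups in $J$ contribute at most $2a\|v\|$ to $|z^\top v|$, and each other group contributes at most $2bw_j\|v_{G_j}\|$. ∎

**Proposition 2.** *Uniformly over unit vectors $u\in U$ and all $v\in\mathbb R^p$,*

$$
|u^\top\Delta v|\lesssim\gamma\|v\|+(1+\gamma)\|v\|_w, \tag{2.13}
$$

$$
|v^\top\Delta v|\lesssim\|v\|\,\|v\|_w+\|v\|_w^2. \tag{2.14}
$$

*Proof.* Consider the family consisting of $U$, to which we assign size $\gamma$, and the spaces $\mathbb R^{G_J}$ with $J\ne\emptyset$, to which we assign size $w(J)$. A member of size $x$ has dimension between $1$ and $nx^2$. Summing over the family,

$$
\sum e^{-nx^2}\le\prod_{j=1}^M(1+e^{-nw_j^2})\le(1+1/M)^M\le e.
$$

Fix $t\ge1$. For each pair of members, of sizes $x$ and $x'$, apply Lemma 1 to their sum with parameter $t(x+x')$. Since $nt^2(x+x')^2\ge nx^2+nx'^2+2t^2$, the failure probabilities add up to at most $2e^{2-2t^2}$. As $t$ is arbitrary,

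$$
|u^\top\Delta u'|\lesssim(x+x')+(x+x')^2
$$

uniformly over all pairs and all unit vectors $u,u'$ in the two members. This implies

$$
|u^\top\Delta u'|\lesssim x+x'+xx'. \tag{2.15}
$$

Indeed, (2.15) is immediate if $x+x'\le1$. Otherwise, note that the case $u=u'$ gives $u^\top\widehat\Sigma u\lesssim(1+x)^2$. Cauchy–Schwarz for $\widehat\Sigma$ and $\Sigma$ then gives $|u^\top\Delta u'|\lesssim(1+x)(1+x')\le2(x+x'+xx')$.

By (2.15), $\|(\Delta u)_{G_J}\|\lesssim x+(1+x)w(J)$ for every $J$. Lemma 2 with $z=\Delta u$ yields

$$
|u^\top\Delta v|\lesssim x\|v\|+(1+x)\|v\|_w\qquad\text{for all }v\in\mathbb R^p.
$$

For $u\in U$, this is (2.13). Taking instead the supremum over unit vectors $u\in\mathbb R^{G_J}$ gives

$$
\|(\Delta v)_{G_J}\|\lesssim\|v\|_w+(\|v\|+\|v\|_w)\,w(J).
$$

Lemma 2 with $z=\Delta v$ now yields (2.14). ∎

### 2.5. Proof of Theorem 1

Both $\gamma$ and $r^2$ are at most $R_n$. They therefore tend to zero, and Proposition 1 applies.

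*Rank.* Lemma 1 with $x=t\gamma$, for arbitrary fixed $t\ge2$, shows that $|u^\top\Delta v|\lesssim\gamma\|u\|\|v\|$ on $U+\mathbb R^G$. Hence, with probability tending to one,

$$
u^\top\widehat\Sigma u\ge c_*\|u\|^2/2\quad(u\in U),\qquad
(\Sigma^{-1}b)^\top\widehat\Sigma b\ge\|b\|^2/2\quad(b\in\mathbb R^G). \tag{2.16}
$$

By the second inequality, no nonzero $b\in\mathbb R^G$ has $Xb$ orthogonal to $XU$. Thus $Z_G^\top X_G$ is invertible, $P_G$ has rank $|G|$, and (2.7) holds.

*Bias.* If $G=\{1,\dots,p\}$, then $\bar h=0$ and there is no bias. Otherwise, let $w_{\min}=\min_{G_k\not\subseteq G}w_k$. Proposition 1 gives

$$
\|\bar h\|_w\le\|h\|_w\lesssim r^2,\qquad
(r+w_{\min})\|\bar h\|\le r\|h\|+\|\bar h\|_w\lesssim r^2.
$$

For $u\in U$ we have $u^\top\Sigma\bar h=0$. Therefore (2.13) and (2.16) give

$$
\|P_GX\bar h\|
=\sup_{u\in U,\ \|u\|=1}\frac{n\,|u^\top\Delta\bar h|}{\|Xu\|}
\lesssim\sqrt n\,(\gamma\|\bar h\|+\|\bar h\|_w)
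\lesssim\sqrt n\,r^2\rho. \tag{2.17}
$$

*Studentization.* Since $|\sigma^*/\sigma-1|\lesssim n^{-1/2}$, Proposition 1 gives $|\sigma/\widehat\sigma-1|\lesssim n^{-1/2}+r^2$. Also $\|P_G\varepsilon\|/\sigma\lesssim\sqrt n\,\gamma$. By (2.7) and (2.17),

$$
\|W-P_G\varepsilon/\sigma\|\lesssim(n^{-1/2}+r^2)\sqrt n\,\gamma+\sqrt n\,r^2\rho=R_n.
$$

This is (2.9), and it shows that $\|W\|$ is within $o_P(1)$ of a $\chi_{|G|}$ variable. Every subsequence has a further subsequence along which $|G|$ is constant or tends to infinity. In either case $\chi_{|G|}-\sqrt{|G|}$ has a continuous limit law, which is $N(0,1/2)$ in the second case. The variable $\|W\|-\sqrt{|G|}$ has the same limit. Convergence to a continuous distribution function is uniform, so (2.10) follows. The assertion about $T_G$ follows from (2.7). ∎

### 2.6. Feasible score matrices

Since $Z_G^o$ depends on $\Sigma$, MZ also consider scores whose projections satisfy constraints that can be checked from $X$. Together with Proposition 1, the following complement corresponds to their Theorem 4. It is not used in Theorem 1 and is proved in the Appendix.

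Let $\lambda>0$ be the smallest canonical correlation between a row of $X_G$ and the same row of $Z_G^o$. Thus $\lambda^2$ is the smallest eigenvalue of $\Sigma_{G,G}^{-1/2}\{(\Sigma^{-1})_{G,G}\}^{-1}\Sigma_{G,G}^{-1/2}$. (The inverse on the middle factor is missing from the formula in MZ.)

**Theorem 2.** *(i) Let $0<\delta<1$, $\xi\ge300v_0$, $G_0=\emptyset$ and*

$$
\eta_k=\xi n^{-1/2}\big(\sqrt{|G\cup G_k|}+\sqrt{\log(M/\delta)}\big),\qquad0\le k\le M.
$$

*If $\eta_0\le1$, then with probability at least $1-\delta$ there is a score matrix for which $Z_G^\top X_G$ is invertible and*

$$
\|P_GQ_{G_k\setminus G}\|\le\eta_k\ \text{ for all }k,\qquad
\|P_G(I-Q_G)\|^2\le1-\lambda^2/(1+\eta_0)^2.
$$

*(ii) Assume (2.11). Let $Z_G$ be any score matrix for which $Z_G^\top X_G$ is invertible with probability tending to one and $\|P_GQ_{G_k\setminus G}\|\lesssim\omega_k'$ uniformly in $k$. Then the conclusions of Theorem 1 hold, with $\rho'$ replacing $\rho$ in $R_n$.*

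## 3. Verification of the Initial Error Bound

This section proves Proposition 1. We control the noise, compare the objective at two points, and then apply (2.14).

### 3.1. The noise

The number of groups may stay bounded, so the penalty need not dominate the noise in every group with probability tending to one. We add the exceptional groups to the support.

Let $q_j=\|Q_{G_j}\varepsilon\|/(\sigma\sqrt n)$ and $f_j=(q_j-w_j)_+$. We use the standard bound $P\{\chi_d>\sqrt d+t\}\le e^{-t^2/2}$ for $t\ge0$ (Laurent and Massart, 2000, Lemma 1). Conditionally on $X$, it gives $P\{\sqrt nf_j>t\}\le M^{-1}e^{-t^2/2}$. Integrating and summing over $j$ yields $E\|f\|^2\le2/n$.

Put $a=A_*^{1/3}>1$ and $S=S^*\cup\{j:q_j>aw_j\}$. Since $w(S^*)\le2r$ and $w_j\ge n^{-1/2}$,

$$
w(S)\le2r+\frac{\|f\|}{a-1}\lesssim r,\qquad
K:=\max_j\frac{q_j}{w_j}\le1+\sqrt n\,\|f\|\lesssim1. \tag{3.1}
$$

Write $\Omega_S(h)=\sum_{j\in S}\omega_j\|h_{G_j}\|$ and $\zeta=\varepsilon^\top Xh/(n\sigma^*)$. With probability tending to one, $\sigma/\sigma^*\le a$. On that event, (2.4) gives

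$$
|\zeta|\le\frac{\sigma}{\sigma^*}\sum_j\frac{q_j}{a^3w_j}\,\omega_j\|h_{G_j}\|
\le\frac{\Omega(h)}{a}+K\,\Omega_S(h). \tag{3.2}
$$

### 3.2. The scaled group Lasso

Let $\tau=\widehat\sigma/\sigma^*$. This is the length of the vector $\varepsilon/\|\varepsilon\|-Xh/\sqrt n$, whose inner product with $\varepsilon/\|\varepsilon\|$ is $1-\zeta$. Hence $\tau\ge1-\zeta$. On the other hand, (2.3) gives $\widehat\sigma+\Omega(\widetilde\beta)\le\sigma^*+\Omega(\beta^*)$. Since $\beta^*$ vanishes outside $G_S$, the triangle inequality yields

$$
-\zeta\le\tau-1\le2\Omega_S(h)-\Omega(h).
$$

Combining this with (3.2) gives $(1-1/a)\Omega(h)\le(2+K)\Omega_S(h)$. Consequently,

$$
\begin{gathered}
\Omega(h)\lesssim\Omega_S(h),\qquad|\tau-1|\lesssim\Omega(h),\\
h^\top\widehat\Sigma h=\tau^2-1+2\zeta\lesssim\Omega(h)+\Omega(h)^2.
\end{gathered} \tag{3.3}
$$

### 3.3. Completion of the proof

If $S$ is empty, (3.3) forces $h=0$ and $\tau=1$, so (2.12) holds.

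On the event that $S$ is nonempty, $\max_jw_j\le\max_j\sqrt{d_j/n}+w(S)=o_P(1)$. Apply (2.14) to unit vectors supported on a single group. Outside an event of vanishing probability, this gives $c_*/2\le\|X_{G_j}\|^2/n\le2c^*$ for every $j$. By (2.4), the ratios $\omega_j/w_j$ then lie between two positive constants. Now (3.3), Cauchy–Schwarz and (3.1) give

$$
\|h\|_w\lesssim\Omega(h)\lesssim w(S)\|h\|\lesssim r\|h\|. \tag{3.4}
$$

Inserting (3.4) into (3.3) and (2.14), we obtain

$$
c_*\|h\|^2\le h^\top\widehat\Sigma h+|h^\top\Delta h|\lesssim r\|h\|+r\|h\|^2.
$$

Since $r\to0$, the last term is absorbed on the left, and $\|h\|\lesssim r$. The remaining bounds in (2.12) follow from (3.4) and (3.3). ∎

## 4. Summary and Discussion

The proof of Theorem 1 rests on a covariance bound for a fixed subspace, two applications of Lemma 2, and one comparison of objective values. It covers unequal groups, bounded or growing $M$, every $A_*>1$, and sets $G$ that cut across the partition. It bypasses the finite-sample oracle inequalities in Theorems 5–7 of MZ, which we do not reprove.

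The sample size condition improves because (2.13) multiplies $\gamma$ by the Euclidean error, whereas a group-by-group bound multiplies it by the sum of the group errors. Suppose $G\ne\{1,\dots,p\}$, and put $m=1+s+g\log M$ and $d=\min_{G_k\not\subseteq G}(d_k+\log M)$. Both results assume $n\gg|G|+\max_jd_j$. Beyond this, (2.11) and Theorem 1 require, respectively,

$$
n\gg m^2\Big(1+\frac{|G|}{d}\Big)
\qquad\text{and}\qquad
n\gg m^2\Big(1+\frac{|G|}{m+d}\Big).
$$

For example, if $d\asymp\log n$ and $m\asymp|G|\asymp n^{2/5}$, only the second condition holds. We have proved this gain for the ideal score only. Theorem 2(ii) retains the original condition.

## Appendix

**Proof of Lemma 1.** Fix $u$ with $\|u\|_\Sigma=1$. By (2.1), $u^\top\Delta u/v_0$ is the average of $n$ iid copies of a centered variable $Y$ with $Ee^{|Y|}\le2$. For $|\theta|\le1$, the exponential series gives

$$
Ee^{\theta Y}\le1+\theta^2E(e^{|Y|}-1)\le e^{\theta^2}.
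$$

Chernoff's bound with $\theta=\pm\min(x,1)$ yields

$$
P\{|u^\top\Delta u|>5v_0(x+x^2)\}\le2e^{-4nx^2}.
$$

By volume comparison, the unit sphere of $(V,\|\cdot\|_\Sigma)$ has a $1/4$-net with at most $9^{\dim V}\le e^{3nx^2}$ points. The norm of a symmetric bilinear form is at most twice the largest absolute value of its quadratic form on such a net. A union bound completes the proof. ∎

**Proof of Theorem 2.** (i) For $0\le k\le M$, apply Lemma 1 to $V_k=U+\mathbb R^{G\cup G_k}$ with $x=2\eta_k/\xi$. The total failure probability is at most $2(M+1)e^{-4}\delta/M\le\delta$. Outside the failure event, for every $k$ with $\eta_k\le1$,

$$
|u^\top\Delta v|\le(\eta_k/10)\|u\|_\Sigma\|v\|_\Sigma\qquad(u,v\in V_k).
$$

The constraints with $\eta_k>1$ hold for any projection.

The singular value decomposition defining the canonical correlations provides a linear $\Sigma$-isometry $L:\mathbb R^G\to U$ with $(Lb)^\top\Sigma b\ge\lambda\|b\|_\Sigma^2$. Put $\alpha=\eta_0/10$, and let $Z_G$ be the matrix of the map $b\mapsto X(Lb+2\alpha b)$ on $\mathbb R^G$.

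Take $b\in\mathbb R^G$ with $\|b\|_\Sigma=1$, and set $u=Lb+2\alpha b$. Then $1\le\|u\|_\Sigma\le1+2\alpha$, and

$$
u^\top\widehat\Sigma b\ge\lambda+2\alpha-\alpha(1+2\alpha)\ge\lambda,\qquad
\|Xu\|\,\|Xb\|/n\le(1+\alpha)(1+2\alpha)\le1+\eta_0.
$$

Thus $\|P_GXb\|\ge\lambda\|Xb\|/(1+\eta_0)>0$. It follows that $Z_G^\top X_G$ is invertible. The ranges of $P_G$ and $Q_G$ have equal dimension, and all their principal angles have cosine at least $\lambda/(1+\eta_0)$. This is the bound on $\|P_G(I-Q_G)\|$.

Now let $\eta_k\le1$, and take $v\in\mathbb R^{G_k\setminus G}$ with $\|v\|_\Sigma=1$. Since $(Lb)^\top\Sigma v=0$,

$$
|u^\top\widehat\Sigma v|\le2\alpha+(1+2\alpha)\eta_k/10\le0.32\,\eta_k,\qquad
\|Xu\|\,\|Xv\|/n\ge0.9.
$$

Hence $\|P_GQ_{G_k\setminus G}\|\le\eta_k$.

(ii) By (2.4) and Proposition 1,

$$
\|P_GX\bar h\|\le\sum_{G_k\not\subseteq G}\|P_GQ_{G_k\setminus G}\|\,\|X_{G_k}\|\,\|h_{G_k}\|
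\lesssim\sqrt n\,\rho'\,\Omega(h)\lesssim\sqrt n\,r^2\rho'.
$$

Use this in place of (2.17) in the studentization step of Subsection 2.5. The resulting bound tends to zero by Remark 1. ∎
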